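\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sN}{\mathsf N}
\newcommand{\sJ}{\mathsf J}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\title{Sharp Large Deviations for the Area of Quantum Disks\\ in the Full Range of Weights}
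\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$ as $\gamma\downarrow0$, the joint density of the area and the two boundary lengths of a weight-$W$ quantum disk, for every $0<W<4$ and up to its overall normalization. The exponent is the Liouville action of a bigon of constant curvature, and the prefactor is an explicit Jacobian. We obtain a large deviation principle for the area when $0<W\le4$ and both lengths are fixed, and when $0<W\le2$ and only the left length is fixed. For larger weights the conditioned measures are infinite. Below the critical weights we also obtain exact density and tail asymptotics and a central limit theorem. The proof is a constrained Laplace method for Gaussian multiplicative chaos, based on Borell's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

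Liouville quantum gravity with parameter $\gamma\in(0,2)$ equips a planar domain with the random area $e^{\gamma\phi}\,d^2z$ and boundary length $e^{\gamma\phi/2}\,ds$, where $\phi$ is a variant of the Gaussian free field. Both measures are Gaussian multiplicative chaos. The two-pointed quantum disks of \cite{DMS,AHS1} are basic surfaces of finite area in this theory. They are described by an infinite measure $\cM(W)$, where the weight $W>0$ fixes the singularity at two marked boundary points. We write $A$ for the area and $L,R$ for the lengths of the left and right boundary arcs.

Fan and Tu \cite{FT1} proved a large deviation principle (LDP) for $A$ as $\gamma\downarrow0$, given $L=1$ and for $0<W<2$. We strengthen their theorem in three ways. We allow both lengths to be prescribed. We treat every weight for which the conditioned measure can be normalized. Finally, below the critical weights, we replace logarithmic asymptotics by an explicit asymptotic equivalent of the density.

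\subsection{Relation to earlier work}

The proof in \cite{FT1} uses a decomposition into Brownian blocks and two Hamilton--Jacobi equations. Our proof is independent of it, although the constant-curvature surfaces below correspond to its characteristics. In \cite{FT2}, the same authors treat the unit-area disk with $W<2$, again on the logarithmic scale. Order-one semiclassical asymptotics for Liouville theory were proved by Lacoin--Rhodes--Vargas \cite{LRV} on the sphere and by Cercl\'e \cite{Cer} on surfaces with boundary. There the curvatures are nonpositive and the action is convex. In our problem the curvatures take both signs, and the action is minimized under three nonlinear constraints.

The joint law of $(A,L,R)$ is encoded by the FZZ reflection formula, proved in \cite{ARSZ}; we do not use it. In physics, classical limits of boundary Liouville theory were studied in \cite{HJ}, and Green functions and one-loop determinants at fixed area and length in \cite{MT}.

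We borrow several ideas. Constant-curvature disks with two corners were classified in \cite{JWZ,GJM}; we repeat the short argument because we also need its linearization. Deriving integrability from Borell's inequality is the generalized Fernique method of \cite{FO}, and Fernique-type bounds enter Laplace asymptotics for singular SPDEs in \cite{FK}. The improvement of the Moser--Trudinger inequality when mass lies in two disjoint regions goes back to Aubin and to Chen--Li \cite{CL}.

\subsection{Main results}

Set $w=W/2$ and $\alpha=\pi w$. Let $\cP_\alpha$ be the open convex cone of triples $(p,q_1,q_2)$ with $p>0$ for which
\[
 \rho(s,t)=p\cosh s+g(t),\qquad g(t)=q_1\cos t+q_2\sin t,
\]
is positive on $\R\times[0,\alpha]$. The metric $\rho^{-2}(ds^2+dt^2)$ is a \emph{bigon} with two corners of angle $\alpha$. Its Gaussian curvature and the geodesic curvatures of its sides are
\[
 K=p^2-q_1^2-q_2^2,\qquad k_1=g'(0),\qquad k_2=-g'(\alpha).
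\]
With $\mu_j(t)=\int_\R\rho(s,t)^{-j}\dd s$, its area and side lengths are
\[
 a=\int_0^\alpha\mu_2\dd t,\qquad \ell=\mu_1(0),\qquad r=\mu_1(\alpha).
\]
These functions are elementary. Indeed $\mu_1=2\arccos(g/p)/\sqrt{p^2-g^2}$, continued analytically to $g\ge p$, and $Ka+k_1\ell+k_2r=2\alpha$.

For $0<W<4$, Proposition~\ref{prop:diffeo} shows that $(p,q_1,q_2)\mapsto\ba=(a,\ell,r)$ is a diffeomorphism of $\cP_\alpha$ onto $(0,\infty)^3$. We therefore regard all these quantities as functions of $\ba$. Define
\[
 \cJ=\left|\det\frac{\partial(a,\ell,r)}{\partial(p,q_1,q_2)}\right|,\qquad
 \Sigma_W=-2W\log p-\frac2\pi\int_0^\alpha g\,\mu_1\dd t-\frac{Ka}\pi .
\]

\begin{theorem}[Local asymptotics]\label{thm:local}
Let $0<W<4$. For small $\gamma$, the law of $(A,L,R)$ under $\cM(W)$ has a continuous density $J_\gamma$. There are constants $c_{\gamma,W}>0$ such that, as $\gamma\downarrow0$,
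\[
 J_\gamma(a,\ell,r)=c_{\gamma,W}\,\frac{1+o(1)}{\sqrt{p\,\cJ}}\,
 e^{-\Sigma_W(a,\ell,r)/\gamma^2},
\]
uniformly on compact subsets of $(0,\infty)^3$.
\end{theorem}

We do not evaluate $c_{\gamma,W}$, which cancels from all conditional laws. The law of $A$ given $(L,R)=(\ell,r)$ is the normalization of $J_\gamma(a,\ell,r)\dd a$. For $W=4$ we use the continuous disintegration supplied by conformal welding. The law given $L=1$ is obtained by integrating out $r$; by scaling, it is the law studied in \cite{FT1}.

For $a>0$ and $W<4$ put
\[
 I_W^{\ell,r}(a)=\Sigma_W(a,\ell,r)-\min_{a'>0}\Sigma_W(a',\ell,r).
\]
For $W=4$ put $\Phi(a,P)=4\log(4\pi a/P)-4+P^2/(\pi a)$ and
\[
 I_4^{\ell,r}(a)=\min_{z\ge0,\ a_1+a_2=a}
 \{\Phi(a_1,\ell+z)+\Phi(a_2,r+z)\}-4\log(\ell r),
\]
where $a_1,a_2>0$. All rates equal $+\infty$ for $a\le0$.

\begin{theorem}[Area large deviations]\label{thm:ldp}
Let $\gamma\downarrow0$.
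\begin{enumerate}
\item[(i)] If $0<W\le4$ and $\ell,r>0$, then, given $(L,R)=(\ell,r)$, the area satisfies an LDP on $\R$ with speed $\gamma^{-2}$ and good rate function $I_W^{\ell,r}$.
\item[(ii)] If $0<W\le2$, then, given $L=1$, the area satisfies an LDP on $\R$ with speed $\gamma^{-2}$ and good rate function $I_W(a)=\frac12I_{2W}^{1,1}(2a)$.
\item[(iii)] Both ranges are optimal. For small $\gamma$, the measure $\cM(W)$ gives infinite mass to $\{(L,R)\in U\}$ if $W>4$, and to $\{L\in U\}$ if $W>2$. Here $U$ is any nonempty open subset of $(0,\infty)^2$ or $(0,\infty)$, respectively.
\end{enumerate}
\end{theorem}

The main theorem of \cite{FT1} is part (ii) for $W<2$. At the critical weight the rate is not analytic:
\begin{equation}\label{eq:I2}
 I_2(a)=\begin{cases}4\log(4\pi a)-4+\dfrac1{\pi a},&0<a\le\dfrac1{2\pi},\\[2mm]
 2\log(8\pi a)-2,&a\ge\dfrac1{2\pi}.\end{cases}
\end{equation}

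For the next theorem, consider either of two settings. In the first, $W<4$, both lengths are fixed, $I=I_W^{\ell,r}$ and $B=(p\cJ)^{-1/2}$. In the second, $W<2$, only $L=1$ is fixed, $I=I_W$ and $B=(p\cJ\,\partial_rk_2)^{-1/2}$, evaluated at $\ell=1$ and at the unique $r$ with $k_2=0$. Let $f_\gamma$ be the conditional density of $A$.

\begin{theorem}[Sharp asymptotics]\label{thm:sharp}
In both settings $I'=K/\pi$, the rate has a unique critical point $a_*$, and $I''(a_*)>0$. Locally uniformly in $a>0$,
\[
 f_\gamma(a)=\frac{1+o(1)}\gamma\sqrt{\frac{I''(a_*)}{2\pi}}\,
 \frac{B(a)}{B(a_*)}\,e^{-I(a)/\gamma^2}.
\]
The probability of $\{A\ge a\}$ for $a>a_*$, and of $\{A\le a\}$ for $0<a<a_*$, is asymptotic to $\gamma^2f_\gamma(a)/|I'(a)|$. Moreover, $(A-a_*)/\gamma$ converges in total variation to a centered Gaussian variable of variance $1/I''(a_*)$.
\end{theorem}

\subsection{Laplace's method with constraints}

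We split three directions off the free field and use them to solve the constraints $(A,L,R)=\ba$. This writes $J_\gamma(\ba)$ as a single Gaussian expectation, whose exponent is the Liouville action. Each side of the strip can carry length only at a cost in Dirichlet energy. Adding the two costs makes the constrained action coercive for $W<4$. Its unique minimizer is the bigon with data $\ba$.

The main probabilistic difficulty is uniform integrability. By Borell's inequality, the field is a typical field plus a Cameron--Martin shift whose norm has a Gaussian tail. The chaos of a typical field is close to Lebesgue measure in a dual Sobolev norm. Uniform integrability thus reduces to a deterministic stability estimate for the action. The limit is a regularized determinant, which we evaluate using the Jacobi fields generated by conformal maps of the strip.

\subsection{Reading guide}

Section~\ref{sec:density} derives the density formula, and Section~\ref{sec:bigon} studies the bigons. Section~\ref{sec:chaos} proves the chaos estimates and a global bound on the density. Section~\ref{sec:var} solves the variational problem. Sections~\ref{sec:laplace} and~\ref{sec:det} prove Theorem~\ref{thm:local}; the second is needed only for the explicit form of the prefactor. Section~\ref{sec:ldp} deduces the other two theorems.

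\section{Quantum disks and the density formula}\label{sec:density}

Until Section~\ref{sec:ldp}, fix $0<w<2$ and put $b=\gamma/2$. Positive constants $c,C$ may change from line to line and never depend on $b$.

\subsection{Geometric inputs and normalization}

Let $\cS=\R\times(0,\pi)$, with points $z=x+iy$, and let $\bar f(x)$ be the vertical average of $f$. Put
\[
 \cE(f,f')=\frac1{2\pi}\int_\cS\nabla f\cdot\nabla f',\qquad \cE(f)=\cE(f,f).
\]
The functions of finite energy form a Hilbert space $\cH$ with norm $\|f\|^2=\cE(f)+\bar f(0)^2$. Its reproducing kernel is
\[
 G_0(z,z')=1-\log|e^z-e^{z'}|-\log|e^z-e^{\bar z'}|+2x_++2x'_+ .
\]
The finite part of $G_0$ on the diagonal is $\vartheta=1+2|x|-\log(2\sin y)$ in $\cS$, and $\vartheta=1+2|x|$ on $\partial\cS$. The free-boundary Gaussian free field $h$ with $\bar h(0)=0$ has covariance $G_0-1$. Area and length are normalized as usual, by $\varepsilon^{\gamma^2/2}$ and $\varepsilon^{\gamma^2/4}$ with circle and semicircle averages.

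We use three published facts. Only the first is needed for Theorem~\ref{thm:local}.
\begin{enumerate}
\item[(G1)] Let $W>\gamma^2/2$. Embed a sample of $\cM(W)$ in $(\cS,\pm\infty)$ and translate it by an independent sample of Lebesgue measure. Up to a constant factor, the law of the resulting field is that of
$\phi=h-(w/b-b)|x|+\mathbf c$, where $\mathbf c$ is independent of $h$ with law $e^{-(w/b-b)\mathbf c}\dd\mathbf c$ \cite[Section~2.3]{AHS2}.
\item[(G2)] The boundary-length disintegration $\cM(W_1+W_2;\ell,r)$ is a constant multiple of the conformal welding of $\int_0^\infty\cM(W_1;\ell,z)\times\cM(W_2;z,r)\dd z$. Areas add under welding \cite[Theorem~2.2]{AHS1}.
\item[(G3)] The mass of $\cM(2;\ell,r)$ is proportional to $(\ell+r)^{-1-4/\gamma^2}$. After normalization, its area has the law of $(\ell+r)^2Y$, where $Y$ is inverse gamma with shape $4/\gamma^2$ and scale $1/(4\sin(\pi\gamma^2/4))$ \cite{AHS1,AG,ARS}.
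\end{enumerate}

On the affine space $\cU=-w|x|+\cH$, define the action and the size
\[
 S(v)=\tfrac12\cE(v+w|x|)+w\bar v(0),\qquad
 \sN(v)=\cE(v+w|x|)+|\bar v(0)|.
\]
Expanding the squares shows that, for every $x_0\in\R$,
\begin{equation}\label{eq:translation}
 S(v)=\tfrac12\cE(v+w|x-x_0|)+w\bar v(x_0).
\end{equation}
Thus $S$ is translation invariant. Let $\sigma_0,\sigma_1,\sigma_2$ be Lebesgue measure on $\cS$, on the left side $\{y=0\}$, and on the right side $\{y=\pi\}$. Set $n_0=2$ and $n_1=n_2=1$. For a triple $M$ of measures on these sets, put
\[
 F_i^M(v)=\int e^{n_iv}\dd M_i,\qquad
 m^M(v)=\frac1{F_1^M(v)}\int xe^v\dd M_1 .
\]
We omit the superscript when $M=\sigma$.

\subsection{Solving the constraints}

Let $f_1=ye^{-x^2}$, $f_2=e^{-x^2}\sin y$ and $\cN=\operatorname{span}(1,f_1,f_2)$. The Jacobian of $F^M=(F_0^M,F_1^M,F_2^M)$ in these three directions is triangular. Its absolute determinant is
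\[
 \sJ^M(v)=2F_1^M(v)\int f_1e^v\dd M_2\int f_2e^{2v}\dd M_0 .
\]
Choose an orthonormal basis $(e_j)$ of $\cN^\perp$ consisting of smooth functions. Put $X=\sum_j\xi_je_j$, with independent standard Gaussian $\xi_j$. Bounded linear functionals are evaluated on $X$ through this series. The covariance $\Gamma$ of $X$ differs from $G_0$ by a bounded kernel of rank three; let $\vartheta_X$ be its finite part. The quantum area and length measures of $X+b|x|$ are
\[
 M_i^X=e^{b^2\varpi_i}\,\wick{e^{n_ibX}}\,\sigma_i,\qquad
 \varpi_i=n_i|x|+\tfrac12n_i^2\vartheta_X .
\]
We abbreviate the superscript $M^X$ to $X$.

Almost surely, $F^X$ is a diffeomorphism of $-w|x|+\cN$ onto $(0,\infty)^3$. Indeed, the left length determines the constant term. The right length then determines the coefficient of $f_1$, and the area determines that of $f_2$. Each of these three maps is increasing and onto $(0,\infty)$. Write $v=v(X,\ba)$ for the preimage of $\ba$, and define
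\begin{equation}\label{eq:density}
 \widetilde J(\ba)=\E\left[\frac{e^{\bar v(0)}}{\sJ^X(v)}
 \exp\left\{-\frac{S(v)+\frac12m^X(v)^2}{b^2}\right\}\right].
\end{equation}

\begin{lemma}[Density formula]\label{lem:density}
For small $b$, a constant multiple of $\widetilde J$ is a density of $(A,L,R)$ under $\cM(W)$.
\end{lemma}

\begin{proof}
Project the field in (G1) onto $\cN$ and $\cN^\perp$. This gives $b\phi=v+bX+b^2|x|$, where $v\in-w|x|+\cN$ is independent of $X$ and has density proportional to $\exp\{-S(v)/b^2+\bar v(0)\}$. The area and lengths of $\phi$ are $F^X(v)$. They are invariant under translation, whereas the barycenter $m^X(v)$ moves with the translation. Hence inserting the factor $\exp\{-m^X(v)^2/(2b^2)\}$ integrates out the Lebesgue translation and produces a constant. Now change variables from $v$ to $F^X(v)$.
\end{proof}

\section{Bigons of constant curvature}\label{sec:bigon}

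\begin{lemma}[Differential identities]\label{lem:identities}
On $\cP_\alpha$, for any $\alpha>0$,
\begin{equation}\label{eq:GB}
 Ka+k_1\ell+k_2r=2\alpha,\qquad
 \pi\,d\Sigma_W=K\,da+2k_1\,d\ell+2k_2\,dr .
\end{equation}
In particular, $dK\wedge da+2\,dk_1\wedge d\ell+2\,dk_2\wedge dr=0$.
\end{lemma}

\begin{proof}
Integrating $\Delta\log\rho=K\rho^{-2}$ over $\R\times[0,\alpha]$ gives the first identity. Given the first, the second is equivalent to
\[
 d\Big(2\alpha\log p+\int_0^\alpha g\mu_1\dd t\Big)=\tfrac a2\,dK+\ell\,dk_1+r\,dk_2 .
\]
In the scaling direction both sides equal $2\alpha$. For a variation $\delta g=\eta$ with $\delta p=0$, the left side is $\int\eta(\mu_1-g\mu_2)\dd t$. Since $\delta K=-2(g\eta+g'\eta')$ at every $t$, the right side is
\[
 -\int_0^\alpha(g\eta+g'\eta')\mu_2\dd t-\big[\eta'\mu_1\big]_0^\alpha .
\]
The two agree, because $\eta''=-\eta$ and $\mu_1'=-g'\mu_2$.
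\end{proof}

\begin{lemma}[Nonvanishing of the Jacobian]\label{lem:jacobian}
If $0<\alpha<2\pi$, then $\cJ>0$ on $\cP_\alpha$. At points with $K\le0$, the derivative of $K$ in $a$ at fixed $\ell,r$ is positive.
\end{lemma}

\begin{proof}
After scaling and shifting $t$, we may assume that $p=1$ and $g=q\cos t$ with $q\ge0$, on an interval $[t_0,\tau]$. We let $\tau$ vary, so that $a$, $r$ and $k_2$ depend on $\tau$. Put
\[
 \Theta=\frac1{\mu_2}\int\frac{\cosh s}{\rho^2}\dd s=\frac{\mu_1}{\mu_2}-g>1 .
\]
This is a function of $g$. Its derivative $\Theta'=2(\mu_1\mu_3/\mu_2^2-1)$ is positive by Cauchy--Schwarz. Integrating $\partial_s(\rho^{-1}\sinh s)$ gives $1+g\Theta=2/\mu_2$. For any variation,
\[
 \delta\mu_1=-\mu_2(\Theta\,\delta p+\delta g),\qquad \delta K=2(\delta p-q\,\delta q_1).
\]

\emph{Step 1: The determinant at fixed curvature.}
Let $P(\tau)$ be the determinant of $(dK,d\ell,dr)$. By the last display, it is a nonvanishing smooth multiple of $\operatorname{Im}(\overline{\zeta(t_0)}\zeta(\tau))$, where $\zeta=\cos t+q\Theta+i\sin t$. We compute
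\[
 \operatorname{Im}(\bar\zeta\,\partial_t\zeta)=1+g\Theta+q^2\Theta'\sin^2t>0 .
\]
So $\arg\zeta$ increases strictly, and all zeros of $P$ are simple. If $q\ge1$, then $q\operatorname{Re}\zeta\ge g+\Theta>0$, and $P$ has no zero with $\tau>t_0$. If $q<1$, then $\zeta$ is $2\pi$-periodic and is real exactly twice per period. In that case $P$ has exactly one zero $\tau_1$ in $(t_0,t_0+2\pi)$.

\emph{Step 2: Monotonicity.}
Where $P\ne0$, let $\delta=\delta_\tau$ be the variation with $\delta K=1$ and $\delta\ell=\delta r=0$. Put $Y(\tau)=\delta a$. The determinant of $(da,d\ell,dr)$ is then $YP$. The variation $\dot\delta=\partial_\tau\delta_\tau$ satisfies $\dot\delta K=\dot\delta\ell=0$ and $\dot\delta r=-\delta(k_2\mu_2)$, where $\mu_2$ is evaluated at $\tau$. The two-form identity of Lemma~\ref{lem:identities} gives $\dot\delta a=2\,\delta k_2\,\delta(k_2\mu_2)$. Hence
\[
 Y'=\delta\mu_2+\dot\delta a=2\mu_2(\delta k_2)^2+\delta(K+k_2^2)\,\delta\mu_2 .
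\]
At $\tau$ we have $K+k_2^2=p^2-g^2$ and $\delta g=-\Theta\,\delta p$. It follows that $\delta(K+k_2^2)=4\,\delta p/\mu_2$ and $\delta\mu_2=\mu_2\Theta'\,\delta p$. Therefore
\[
 Y'=2\mu_2(\delta k_2)^2+4\Theta'(\delta p)^2>0 .
\]
The inequality is strict because $\delta p=\delta k_2=0$ would force $\delta=0$.

\emph{Step 3: Signs.}
Both $d\ell\wedge dr$ and $P$ vanish at $\tau=t_0$, and the zero of $P$ is simple. Thus $\delta_\tau$ has a limit there, and $Y(t_0+)=0$. If $q\ge1$, that is $K\le0$, we get $Y>0$ and $P\ne0$, which proves both claims.

If $q<1$, then $Y>0$ on $(t_0,\tau_1)$. Also $\delta_\tau$ is $2\pi$-periodic, and \eqref{eq:GB} gives $a=4\pi/K$ when $\tau=t_0+2\pi$. So $Y\to-4\pi/K^2$ as $\tau\uparrow t_0+2\pi$, and $Y<0$ on $(\tau_1,t_0+2\pi)$. If the smooth function $YP$ vanished at the simple zero $\tau_1$ of $P$, then $Y$ would extend continuously to $\tau_1$. This is impossible, since $Y(\tau_1-)>0>Y(\tau_1+)$.
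\end{proof}

\begin{proposition}[Bigons with prescribed area and lengths]\label{prop:diffeo}
For $0<\alpha<2\pi$, the map $\cP_\alpha\to(0,\infty)^3$ is a diffeomorphism.
\end{proposition}

\begin{proof}
The cone is connected and the target is simply connected. By Lemma~\ref{lem:jacobian}, it suffices to prove properness. Suppose that the data of $\rho_j$ stay in a compact set. Write $\rho_j=\lambda_j\hat\rho_j$, where $\hat\rho_j$ has unit parameter vector, and assume $\hat\rho_j\to\hat\rho$. The area of $\hat\rho_j$ is comparable to $\lambda_j^2$, and both its lengths are comparable to $\lambda_j$. Since $\hat\rho_j\le C\cosh s$, the sequence $\lambda_j$ is bounded below.

It is also bounded above. If $K(\hat\rho)\ne0$, then \eqref{eq:GB} gives $\lambda_j^2\le C(1+\lambda_j)$. If $K(\hat\rho)=0$, then $\hat\rho=\hat p(\cosh s+\cos(t-t_0))$ with $\hat p>0$. As $\alpha<2\pi$, this function cannot vanish on both sides, so one of the two lengths stays bounded.

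Fatou's lemma now gives $\iint\hat\rho^{-2}<\infty$. This excludes $\hat p=0$. It also excludes a zero of $\hat\rho$ at a point $(0,t_*)$, near which we would have $\hat\rho\le C(s^2+|t-t_*|)$. Hence $\hat\rho\in\cP_\alpha$.
\end{proof}

\section{Chaos estimates and coercivity}\label{sec:chaos}

\subsection{Regular measures}

For $\ba=(a,\ell,r)$ and a small $\epsilon>0$, set
\[
 (\Lambda,c_0)=\begin{cases}
 (|\log\ell|,\ \frac12-\frac w2-2w\epsilon),&w<1,\\
 (|\log\ell|+|\log r|,\ \frac12-\frac w4-2w\epsilon),&1\le w<2.\end{cases}
\]
Fix $\epsilon\le1/4$ so that $c_0>0$. Put $\kappa=\epsilon w^2/8$, and fix $\eta>0$ with $\eta(1+w/c_0)\le\kappa/2$. Define $\mathfrak p>1$ by $1/\mathfrak p=1/2+1/(2+\epsilon)$.

For $j\in\mathbb Z$, let $Z_{0,j}=[j,j+1]\times[0,\pi]$, and let $Z_{1,j},Z_{2,j}$ be its lower and upper edges. Choose smooth bounded convex domains $D_{i,j}=D_i+j\subset\cS$ whose closures contain $Z_{i,j}$. We require $D_1\subset\{y<\pi/2\}$ and $D_2\subset\{y>\pi/2\}$. Let $\|\cdot\|_{i,j}$ be the norm of a measure on $Z_{i,j}$ as a functional on $W^{1,\mathfrak p}(D_{i,j})$. Call a triple $M$ of positive measures \emph{regular} if
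\[
 \|M_i-\sigma_i\|_{i,j}\le C_0\,b\,e^{\eta|j|}\qquad\text{for all }i,j,
\]
where $C_0$ is a large constant. Integrals of Sobolev functions against $M_i$ are defined by continuity.

We use the Moser--Trudinger inequality of Chang--Yang \cite{CY}. On a smooth bounded planar domain $D$, the integral $\int_De^{2\pi f^2}$ is bounded uniformly over mean-zero $f$ with $\int_D|\nabla f|^2\le1$. With $f_D$ denoting the mean, it gives
\begin{equation}\label{eq:MT}
 \log\|e^f\|_{L^\tau(D)}\le f_D+\frac\tau{8\pi}\int_D|\nabla f|^2+C_\tau,
 \qquad \tau\ge1 .
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
 \|e^f\|_{W^{1,\mathfrak p}(D)}\le C\|e^f\|_{L^{2+\epsilon}(D)}\big(1+\|\nabla f\|_{L^2(D)}\big).
\end{equation}
Thus $f\mapsto e^f$ is smooth from $H^1(D)$ to $W^{1,\mathfrak p}(D)$, and each derivative is bounded on bounded sets.

If $\sN(v)$ is bounded, then $\|e^{n_iv}\|_{W^{1,\mathfrak p}(D_{i,j})}\le Ce^{-w|j|/2}$. Summing over $j$ yields two facts on bounded subsets of $\cU$. First, $F$ and $m$ are weakly continuous and smooth, with bounded derivatives. Second, for regular $M$ and small $b$,
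\begin{equation}\label{eq:close}
 |F^M-F|+\|dF^M-dF\|+|m^M-m|\le Cb .
\end{equation}

\begin{lemma}[Chaos estimates]\label{lem:chaos}
For large $C_0$ and small $b$, the following hold.
\begin{enumerate}
\item[(a)] $M^X$ is regular with probability at least $3/4$.
\item[(b)] In $L^2(\PP)$, uniformly over functions with $|\varphi|\le e^{-w|x|/2}$,
\[
 \int\varphi\dd M_i^X=\int\varphi\,\Big(1+bn_iX+b^2\big(\tfrac12n_i^2\wick{X^2}+\varpi_i\big)\Big)\dd\sigma_i+O(b^3).
\]
\item[(c)] There is a set $\Omega_0$ of full measure such that, whenever $\phi\in\cN^\perp$ and $X,X+\phi\in\Omega_0$, we have $F^{X+\phi}(v)=F^X(v+b\phi)$ for all $v\in\cU$. The same holds for $m$ and $\sJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Z_{i,j}$ we have
\[
 |\Gamma(z,z')|\le C(1+|j|)+2\big|\log|z-z'|\big|,\qquad
 |\varpi_i|\le C\big(1+|j|+\mathbf 1_{i=0}|\log\sin y|\big).
\]
The Wiener chaos expansion of $\wick{e^{n_ibX}}$ gives (b).

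Let $\mathfrak p'>2$ be the exponent conjugate to $\mathfrak p$, and let $\varphi$ be supported on $Z_{i,j}$. Hypercontractivity gives
\[
 \Big\|\int\varphi\dd(M_i^X-\E M_i^X)\Big\|_{L^{\mathfrak p'}(\PP)}^2
 \le\iint\varphi(z)\varphi(z')\big(e^{(\mathfrak p'-1)n_i^2b^2\Gamma}-1\big)\dd(\E M_i^X)^{\otimes2}.
\]
Fix $\tau\in(1,2)$ with $\mathfrak p'(1-1/\tau)<1$. For small $b$, H\"older's inequality yields
\begin{equation}\label{eq:hyper}
 \Big\|\int\varphi\dd(M_i^X-\sigma_i)\Big\|_{L^{\mathfrak p'}(\PP)}
 \le Cb\,e^{\eta|j|/2}\|\varphi\|_{L^\tau(\sigma_i)} .
\end{equation}
On the convex domain $D=D_{i,j}$, a smooth function satisfies
\[
 f(z')=f_D+\int_D\mathcal K(z,z')\cdot\nabla f(z)\dd z,\qquad |\mathcal K(z,z')|\le C/|z-z'|;
\]
see the proof of \cite[Lemma~7.16]{GT}. Hence
\[
 \|M_i^X-\sigma_i\|_{i,j}\le C|(M_i^X-\sigma_i)(Z_{i,j})|+\|\Xi\|_{L^{\mathfrak p'}(D)},
 \quad \Xi(z)=\int_{Z_{i,j}}\mathcal K(z,\cdot)\dd(M_i^X-\sigma_i).
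\]
The $L^\tau(\sigma_i)$ norm of $\mathcal K(z,\cdot)$ is at most $C\operatorname{dist}(z,\partial\cS)^{1/\tau-1}$, and this function belongs to $L^{\mathfrak p'}(D)$. So \eqref{eq:hyper} gives $\E\|M_i^X-\sigma_i\|_{i,j}\le Cbe^{\eta|j|/2}$. Summing with weights $e^{-\eta|j|}$ and applying Markov's inequality proves (a).

For (c), let $X_N$ be the $N$th partial sum of $X$. The conditional expectation of $M_i^X$ given $X_N$ is $e^{n_ibX_N}$ times a deterministic measure. By martingale convergence in Banach spaces, it converges to $M_i^X$ in every norm $\|\cdot\|_{i,j}$ on a set $\Omega_0$ of full measure. Replacing $X$ by $X+\phi$ multiplies it by $e^{n_ib\phi_N}$. The claim follows, since $e^{n_i(v+b\phi_N)}\to e^{n_i(v+b\phi)}$ in each $W^{1,\mathfrak p}(D_{i,j})$.
\end{proof}

\subsection{Coercivity and a global bound}

\begin{lemma}[Coercivity]\label{lem:coercive}
Let $M$ be regular, let $b$ be small, and let $v\in\cU$ satisfy $F^M(v)=(a,\ell,r)$. With constants depending only on $w$ and $C_0$,
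\begin{gather}
 S(v)+\tfrac12m^M(v)^2\ge c\,\sN(v)-C(1+\Lambda),\label{eq:coercive}\\
 \max\{|\log a|,\,|\log\ell|,\,|\log r|,\,-\log\sJ^M(v)\}\le C(1+\sN(v)).\label{eq:logs}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar v$ attain its maximum $v_0$ at $x_0$. Put $f=v+w|x-x_0|$ and $E=\cE(f)$, and let $E_1,E_2$ be the energies of $f$ on the lower and upper halves of $\cS$. Write $S=S(v)$ and $m=m^M(v)$. By \eqref{eq:translation}, $S=wv_0+E/2$.

Cauchy--Schwarz gives $\bar v(x)\le v_0+E/w-w|x-x_0|/2$. Take a convex combination of this bound, with weight $\epsilon w$, and the bound $\bar v\le v_0$. We get
\[
 \bar v(x)\le v_0+\epsilon E-4\kappa|x-x_0| .
\]
For $i=1,2$, the inequalities \eqref{eq:MT} and \eqref{eq:holder} and Poincar\'e's inequality give
\[
 \log\|e^v\|_{W^{1,\mathfrak p}(D_{i,j})}\le\bar v(j)+\tfrac{2+\epsilon}4E_i+C(1+\sqrt E).
\]
Since $\|M_i\|_{i,j}\le Ce^{\eta|j|}$, summation over $j$ yields
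\begin{equation}\label{eq:side}
 \log\int e^{\kappa|x-x_0|+v}\dd M_i\le v_0+\eta|x_0|+\tfrac12E_i+2\epsilon E+C .
\end{equation}
The left side is at least $\log\ell$ for $i=1$, and at least $\log r$ for $i=2$. If $w<1$, use the first inequality. Otherwise average the two and use $E_1+E_2=E$. In both cases,
\begin{equation}\label{eq:SE}
 S\ge c_0E-w\eta|x_0|-C(1+\Lambda).
\end{equation}

Jensen's inequality and \eqref{eq:side} also give
\[
 \kappa|m-x_0|\le v_0+\eta|x_0|+E+C(1+\Lambda).
\]
Insert $v_0\le S/w$ and \eqref{eq:SE}. By the choice of $\eta$,
\[
 \tfrac\kappa2|x_0|\le\kappa|m|+(1/w+1/c_0)S+C(1+\Lambda).
\]
In particular $S\ge-C(|m|+1+\Lambda)$. For large $C_1$, the quantity $S+\frac12m^2+C_1(1+\Lambda)$ therefore bounds a constant multiple of each of $|m|$, $|S|$, $|x_0|$, $E$ and $|v_0|$. Since $\sN(v)\le C(E+|x_0|+|v_0|)$, this proves \eqref{eq:coercive}.

The upper bounds on $a,\ell,r$ in \eqref{eq:logs} follow from \eqref{eq:MT}, \eqref{eq:holder} and $\bar v(x)\le C\sN(v)-w|x|/2$. For the lower bounds, restrict each integral to $Z_{i,0}$ and apply Jensen's inequality. For small $b$, the relevant masses $\int\varphi\dd M_i$, with $\varphi\in\{1,f_1,f_2\}$, are bounded below. Also $|\int\varphi v\dd M_i|\le C(1+\sN(v))$ on $Z_{i,0}$.
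\end{proof}

We use Borell's inequality \cite{Bor} in the following form. Suppose that $\PP(X\in\mathcal G)>1/2$. Then there is a random variable $T$ such that, almost surely,
\begin{equation}\label{eq:borell}
 X=X_0+\phi,\quad X_0\in\mathcal G,\quad \phi\in\cN^\perp,\quad \|\phi\|\le T,
 \qquad\text{and}\qquad \PP(T>t)\le e^{-t^2/2}.
\end{equation}
One may take for $T$ the Cameron--Martin distance to a compact subset of $\mathcal G$ of measure at least $1/2$.

\begin{proposition}[Global bound]\label{prop:global}
For small $b$, the function $\widetilde J$ is continuous and positive on $(0,\infty)^3$, and
\[
 b^2\log\widetilde J(a,\ell,r)\le C(1+\Lambda)-c\,(|\log a|+|\log r|).
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:borell} to the set of $X\in\Omega_0$ for which $M^X$ is regular. With $v$ as in \eqref{eq:density}, put $v'=v+b\phi$. Then $F^{X_0}(v')=\ba$. By orthogonality, $S(v')=S(v)+\frac12b^2\|\phi\|^2$ and $\sN(v')\ge b^2\|\phi\|^2$. Lemma~\ref{lem:coercive} bounds the logarithm of the integrand in \eqref{eq:density} by
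\begin{multline*}
 \tfrac12\|\phi\|^2-b^{-2}\{c\,\sN(v')-C(1+\Lambda)\}+C(1+\sN(v'))\\
 \le(\tfrac12-c')T^2+b^{-2}\{C(1+\Lambda)-c'(|\log a|+|\log r|)\},
\end{multline*}
for some $c'\in(0,\frac12)$. The variable $e^{(1/2-c')T^2}$ has bounded expectation. This proves the estimate, and continuity follows by dominated convergence.
\end{proof}

\section{The variational problem}\label{sec:var}

Given $\ba$, let $\rho$ be the bigon of Proposition~\ref{prop:diffeo}, and define $u=u_\ba\in\cU$ by
\[
 e^{-u(x+iy)}=w^{-1}\rho(wx,wy).
\]
Then $F(u)=\ba$ and $m(u)=0$. With $\partial_\nu$ denoting the outward normal derivative,
\begin{equation}\label{eq:liouville}
 -\Delta u=Ke^{2u}\ \text{ in }\cS,\qquad \partial_\nu u=k_ie^u\ \text{ on side }i.
\end{equation}
From now on $dS,dF,dm$ denote derivatives at $u$. The weak form of \eqref{eq:liouville} is
\[
 dS=\sum_i\lambda_i\,dF_i,\qquad
 \lambda=\Big(\frac K{4\pi},\frac{k_1}{2\pi},\frac{k_2}{2\pi}\Big).
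\]
Comparison with \eqref{eq:GB} shows that
\begin{equation}\label{eq:action}
 4S(u_\ba)-\Sigma_W(\ba)\quad\text{does not depend on }\ba .
\end{equation}
The Hessian of $S-\sum\lambda_iF_i$ at $u$ is
\[
 Q(f,f')=\cE(f,f')-\int ff'\dd V,\qquad V=\sum_i\lambda_in_i^2e^{n_iu}\sigma_i .
\]
The operator $\mathsf V$ on $\cH$ associated with $V$ is Hilbert--Schmidt, because $G_0$ is square integrable for $|V|^{\otimes2}$.

We will use the following elementary fact. A real solution of $\varsigma_{zz}=\frac{w^2}4\varsigma$ on a rectangle satisfies $\varsigma_{xy}=0$ and $\varsigma_{xx}-\varsigma_{yy}=w^2\varsigma$. Separating variables gives
\begin{equation}\label{eq:span}
 \varsigma\in\operatorname{span}(\cosh wx,\sinh wx,\cos wy,\sin wy).
\end{equation}
For a function $\psi$, put $\mathsf T[\psi]=2u_z\psi_z-\psi_{zz}$. For constants $\dot K,\dot k_1,\dot k_2$, consider the linearized system
\begin{equation}\label{eq:linear}
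 -\Delta\psi=(2K\psi+\dot K)e^{2u},\qquad \partial_\nu\psi=(k_i\psi+\dot k_i)e^u .
\end{equation}

\begin{lemma}[Linearized equation]\label{lem:linear}
Let $\psi$ solve \eqref{eq:linear} for $x$ in an interval. Then $\mathsf T[\psi]$ is holomorphic, and it is real on the two sides. If $\mathsf T[\psi]=0$, then $\psi$ is a multiple of $u_x$ plus a variation $\delta u$ tangent to $\cP_\alpha$. This is the case whenever $\psi\in\cH$ solves \eqref{eq:linear} on all of $\cS$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:liouville} and \eqref{eq:linear} give $\partial_{\bar z}\mathsf T[\psi]=0$. The function $\varsigma=e^{-u}\psi$ satisfies
\[
 \varsigma_{zz}-\tfrac{w^2}4\varsigma=-e^{-u}\mathsf T[\psi],\qquad \partial_\nu\varsigma=\dot k_i .
\]
Thus $\varsigma_{xy}=0$ on the sides, and $\mathsf T[\psi]$ is real there. If $\mathsf T[\psi]=0$, then \eqref{eq:span} gives the stated form. If $\psi\in\cH$, elliptic estimates on unit cells show that $\nabla\psi$ and $\nabla^2\psi$ tend to zero at both ends. The maximum principle for $\operatorname{Im}\mathsf T[\psi]$ then gives $\mathsf T[\psi]=0$.
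\end{proof}

\begin{proposition}[Unique nondegenerate minimizer]\label{prop:min}
The function $u_\ba$ is the unique minimizer of $S+\frac12m^2$ on $\{F=\ba\}$. Locally uniformly in $\ba$,
\begin{equation}\label{eq:nondeg}
 Q(\psi,\psi)+dm[\psi]^2+C|dF[\psi]|^2\ge c\|\psi\|^2,\qquad\psi\in\cH .
\end{equation}
\end{proposition}

\begin{proof}
A minimizer $v$ exists by \eqref{eq:coercive} with $M=\sigma$ and weak continuity. Translation invariance forces $m(v)=0$. Since $\sJ(v)>0$, Lagrange multipliers exist, and $v$ solves \eqref{eq:liouville} weakly for some constants $K,k_1,k_2$.

On unit cells, every $L^\tau$ norm of $e^v$ in the bulk or on the boundary decays exponentially. Elliptic regularity shows that $v$ is smooth up to the boundary, and that $\nabla(v+w|x|)$ and $\nabla^2v$ tend to zero at both ends. The function
\[
 e^v(e^{-v})_{zz}=v_z^2-v_{zz}
\]
is holomorphic by \eqref{eq:liouville}. It is real on the sides, where $\partial_ye^{-v}$ is constant, and it tends to $w^2/4$ at both ends. Hence it equals $w^2/4$. By \eqref{eq:span}, and because $e^{-v}\to\infty$ at both ends, $v$ is a translate of a bigon. The condition $m(v)=0$ and Proposition~\ref{prop:diffeo} give $v=u_\ba$.

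Minimality gives $Q\ge0$ on $\ker dF$. Suppose that $\psi\in\ker dF$ and $Q(\psi,\psi)=dm[\psi]=0$. Then $Q(\psi,\cdot)$ vanishes on $\ker dF$, so $\psi$ solves \eqref{eq:linear}. By Lemma~\ref{lem:linear}, $\psi=\beta u_x+\delta u$. Now $dm[u_x]=-1$, while $dm[\delta u]=0$ by parity; hence $\beta=0$. Lemma~\ref{lem:jacobian} then gives $\delta u=0$. Since $Q$ is a compact perturbation of the squared norm, \eqref{eq:nondeg} follows by the usual weak compactness argument. It is locally uniform by continuity.
\end{proof}

\section{Convergence of the Laplace integral}\label{sec:laplace}

In this section $\ba$ ranges over a compact set, on which the constants may depend. Call $X\in\Omega_0$ \emph{good} if $M^X$ is regular and
\begin{equation}\label{eq:good}
 |dF[X]|\le C_0,\qquad |F^X(u)-\ba-b\,dF[X]|\le C_0b^2 .
\end{equation}
By Lemma~\ref{lem:chaos}, $X$ is good with probability greater than $1/2$ if $C_0$ is large and $b$ is small.

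\subsection{Stability of the action}

For good $X$ and $v\in\cU$ with $F^X(v)=\ba$, define
\[
 \Upsilon(X,v)=S(v)-S(u)+\tfrac12m^X(v)^2+b\,dS[X].
\]

\begin{lemma}[Stability]\label{lem:stability}
For small $b$, we have $\Upsilon\ge c\,\cE(v-u)-Cb^2$ and $\sN(v)\le C(1+\Upsilon)$.
\end{lemma}

\begin{proof}
Put $\psi=v-u$, and first suppose that $\|\psi\|\le\epsilon_1$, where $\epsilon_1$ is small. By \eqref{eq:close} and \eqref{eq:good},
\[
 F^X(v)-F(v)=b\,dF[X]+O(b^2+b\|\psi\|).
\]
Taylor's formula for $F$ turns the constraint into
\[
 dF[\psi]+b\,dF[X]+\tfrac12d^2F[\psi,\psi]=O(b^2+b\|\psi\|+\|\psi\|^3).
\]
In particular $dF[\psi]=O(b+\|\psi\|^2)$. Likewise $m^X(v)=dm[\psi]+O(b+\|\psi\|^2)$. Pair the last display with $\lambda$ and use $S(v)-S(u)=dS[\psi]+\frac12\cE(\psi)$. This gives
\[
 \Upsilon\ge\tfrac12Q(\psi,\psi)+\tfrac12dm[\psi]^2-C(b^2+b\|\psi\|+\|\psi\|^3).
\]
For small $\epsilon_1$, \eqref{eq:nondeg} yields $\Upsilon\ge c\|\psi\|^2-Cb^2$.

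Next we claim that $\Upsilon\ge c$ when $\|\psi\|>\epsilon_1$ and $b$ is small. Otherwise there is a sequence of counterexamples with $b\to0$, $\ba\to\ba_\infty$ and $\limsup\Upsilon\le0$. By \eqref{eq:coercive}, a subsequence of the $v$'s converges weakly to some $v_\infty$. By \eqref{eq:close} and weak continuity, $F(v_\infty)=\ba_\infty$. Lower semicontinuity gives
\[
 S(v_\infty)+\tfrac12m(v_\infty)^2\le S(u_{\ba_\infty}).
\]
Proposition~\ref{prop:min} shows that $v_\infty=u_{\ba_\infty}$ and that the actions converge. The convergence is therefore strong, contradicting $\|\psi\|>\epsilon_1$.

In both cases $\Upsilon\ge-Cb^2$, so \eqref{eq:coercive} gives $\sN(v)\le C(1+\Upsilon)$. In the second case it follows that $\cE(\psi)\le C(1+\Upsilon)\le C'\Upsilon$.
\end{proof}

\subsection{The Gaussian limit}

For $f\in\cN$, write $(X+f)^2_{\rm ren}=\wick{X^2}+\vartheta_X+2Xf+f^2$. Let $f_X\in\cN$ be the solution of $dF[X+f_X]=0$, and set
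\begin{equation}\label{eq:Z}
 \cZ(\ba)=\frac1{\sJ(u)}\,\E\exp\Big\{\tfrac12\int(X+f_X)^2_{\rm ren}\dd V
 -\tfrac12\cE(f_X)-\tfrac12dm[X+f_X]^2\Big\}.
\end{equation}
The exponent is a constant plus $\frac12\wick{\mathsf B(X,X)}$, where $\mathsf B$ is the Hilbert--Schmidt form on $\cN^\perp$ defined by
\[
 \|\phi\|^2-\mathsf B(\phi,\phi)=Q(\phi+f_\phi,\phi+f_\phi)+dm[\phi+f_\phi]^2 .
\]
By \eqref{eq:nondeg}, $\mathsf B<1$. Hence $\E\exp\{\frac12\wick{\mathsf B(X,X)}\}=\det_2(1-\mathsf B)^{-1/2}$, where $\det_2$ is the Carleman--Fredholm determinant \cite{Sim}. In particular, $\cZ$ is finite, positive, and jointly continuous in $(w,p,q_1,q_2)$.

\begin{proposition}[Laplace asymptotics]\label{prop:laplace}
Locally uniformly in $\ba$, as $b\downarrow0$,
\[
 \widetilde J(\ba)=(1+o(1))\,\frac{2w}p\,\cZ(\ba)\,e^{-S(u_\ba)/b^2}.
\]
\end{proposition}

\begin{proof}
In \eqref{eq:density}, shift $X$ by $b^{-1}$ times the projection of $u+w|x|$ onto $\cN^\perp$. The Cameron--Martin formula gives
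\begin{equation}\label{eq:shifted}
 e^{S(u)/b^2}\widetilde J(\ba)
 =\E\left[\frac{e^{\bar u(0)+b\bar f(0)}}{\sJ^X(u+bf)}\,e^{-Y_b}\right].
\end{equation}
Here $f=f_b(X)\in\cN$ solves $F^X(u+bf)=\ba$, and
\[
 Y_b=\frac{dS[X+f]}b+\frac12\cE(f)+\frac{m^X(u+bf)^2}{2b^2}.
\]

\emph{Uniform integrability.}
Apply \eqref{eq:borell} to the set of good fields, and put $v=u+b(\phi+f)$. Then $F^{X_0}(v)=\ba$ and
\[
 \Upsilon(X_0,v)=b^2\big(Y_b+\tfrac12\|\phi\|^2\big),\qquad \cE(v-u)\ge b^2\|\phi\|^2 .
\]
By Lemma~\ref{lem:stability} and \eqref{eq:logs}, the integrand in \eqref{eq:shifted} is at most
\[
 \exp\big\{\tfrac12\|\phi\|^2-b^{-2}\Upsilon+C(1+\Upsilon)\big\}\le Ce^{(1/2-c')T^2}.
\]
It is therefore bounded in $L^\tau(\PP)$ for some $\tau>1$.

\emph{Convergence in probability.}
Let $b\to0$, with $\ba$ converging. By Lemma~\ref{lem:chaos}(b), uniformly for $f$ in bounded subsets of $\cN$ and in probability,
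\[
 F_i^X(u+bf)=F_i(u)+b\,dF_i[X+f]
 +b^2\int e^{n_iu}\Big(\tfrac12n_i^2(X+f)^2_{\rm ren}+n_i|x|\Big)\dd\sigma_i+o(b^2).
\]
Similarly, $m^X(u+bf)=b\,dm[X+f]+o(b)$ and $\sJ^X(u+bf)\to\sJ(u)$. The maps $f\mapsto b^{-1}(F^X(u+bf)-\ba)$ converge locally uniformly to an invertible affine map. Hence their unique zeros satisfy $f_b(X)\to f_X$. Pairing the constraint with $\lambda$ gives
\[
 \frac{dS[X+f_b]}b\longrightarrow-\frac12\int(X+f_X)^2_{\rm ren}\dd V-H,
 \qquad H=\sum_i\lambda_in_i\int|x|e^{n_iu}\dd\sigma_i .
\]
To evaluate $H$, test $dS=\sum\lambda_i\,dF_i$ against $\min(|x|,N)$ and let $N\to\infty$. Since $u+w|x|\to\log(2w/p)$, we obtain $H=\log(2w/p)-\bar u(0)$. Thus \eqref{eq:shifted} converges to $(2w/p)\cZ$.
\end{proof}

\section{Evaluation of the determinant}\label{sec:det}

Assume for now that $w\ne1$. The map $(p,q_1,q_2)\mapsto(K,k_1,k_2)$ has Jacobian $\pm2p\sin\alpha\ne0$. Call a solution of \eqref{eq:linear} with $\dot K=\dot k_i=0$ a \emph{Jacobi field}. By Lemma~\ref{lem:linear}, a Jacobi field with $\mathsf T[\psi]=0$ is a multiple of $\psi_0=u_x$. In particular, $\ker Q=\R\psi_0$.

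For a bounded functional $e$ with $e[\psi_0]\ne0$, the form $Q_e=Q+e\otimes e$ is therefore invertible. As an operator, $Q_e=1-\mathsf V+\mathsf R_e$, where $\mathsf R_e$ represents the form $e[f]e[f']-\bar f(0)\bar f'(0)$. Define
\[
 \cD_e=\det\nolimits_2(Q_e)\exp\Big\{\tr\mathsf R_e-\int\vartheta\dd V\Big\}.
\]
Since $Q_e^{-1}e=\psi_0/e[\psi_0]$, a determinant of rank two gives
\begin{equation}\label{eq:gauge}
 \cD_{e'}/\cD_e=\det\big(1+Q_e^{-1}(e'\otimes e'-e\otimes e)\big)=e'[\psi_0]^2/e[\psi_0]^2 .
\end{equation}

\begin{lemma}[Reduction to a determinant]\label{lem:reduction}
For $w\ne1$, we have $\cZ^2=C_w\,p/(\cJ\,|\cD_{dm}|)$.
\end{lemma}

\begin{proof}
Let $Q'$ be an invertible symmetric form on $\R^{N+3}$ that is positive on the kernel of a surjection $\mathsf F:\R^{N+3}\to\R^3$. The Schur complement formula gives
\[
 \int e^{-Q'(\psi,\psi)/2}\delta_0(\mathsf F\psi)\dd\psi
 =(2\pi)^{N/2}\big|\det Q'\,\det(\mathsf FQ'^{-1}\mathsf F^*)\big|^{-1/2}.
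\]
Replace $X$ by $X_N$ in \eqref{eq:Z}, leaving the deterministic term $\vartheta_X$ unchanged. Apply this formula on $\cH_N=\cN\oplus\operatorname{span}(e_1,\dots,e_N)$, with $Q'=Q_{dm}$ and $\mathsf F=dF$. Wick ordering and the term $\vartheta_X$ together contribute
\[
 \exp\Big\{\tfrac12\int\vartheta\dd V-\tfrac12\tr(\mathsf V|_{\cH_N})\Big\}.
\]
Letting $N\to\infty$, we obtain $\cZ^{-2}=C|\cD_{dm}\det(dF\,Q_{dm}^{-1}dF^*)|$.

A variation tangent to $\cP_\alpha$ satisfies $dm[\delta u]=0$ and $Q(\delta u,\cdot)=\sum\delta\lambda_i\,dF_i$. Hence $dF\,Q_{dm}^{-1}dF^*$ is the matrix $\partial\ba/\partial\lambda$. Its absolute determinant is a constant times $\cJ/(p|\sin\alpha|)$.
\end{proof}

\begin{proposition}[Constancy of the determinant]\label{prop:constant}
For $w\ne1$, the function $\cD_{dm}$ is constant on $\cP_\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: Jacobi fields.}
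For $n\in\mathbb Z$, the holomorphic vector field $e^{nz}$ is tangent to $\partial\cS$. Its flow preserves \eqref{eq:liouville}, and so it generates the Jacobi field
\[
 \psi_n=e^{nx}\big((n+u_x)\cos ny+u_y\sin ny\big),\qquad
 \mathsf T[\psi_n]=\tfrac12n(w^2-n^2)e^{nz}.
\]
Another Jacobi field is $\psi_*=-\frac2w\partial_wu$, where the derivative is taken at fixed $(K,k_1,k_2)$. It satisfies $\psi_*=\frac2w|x|+O(1)$ and $\mathsf T[\psi_*]=-1$.

Let $\psi$ be a Jacobi field on a half-strip. By reflection, $\mathsf T[\psi]$ has a real Laurent expansion in $e^z$. Since $w\notin\mathbb Z$, subtracting the corresponding series shows that $\psi$ is a locally uniformly convergent combination of $\psi_*$ and the $\psi_n$. If $\psi$ has finite energy near $-\infty$, only the $\psi_n$ with $n\ge0$ occur. If it grows at most linearly near $+\infty$, only $\psi_*$ and the $\psi_n$ with $n\le0$ occur.

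Put $\{\psi,\psi'\}=\frac1{2\pi}\int_0^\pi(\psi\,\partial_x\psi'-\psi'\,\partial_x\psi)\dd y$. If $Q(\psi,\cdot)=f$ and $Q(\psi',\cdot)=f'$ on compactly supported test functions, Green's identity reads
\begin{equation}\label{eq:green}
 \{\psi,\psi'\}\big|_{x=-\infty}^{x=+\infty}=f[\psi']-f'[\psi].
\end{equation}
The bracket of two Jacobi fields is independent of $x$. Letting $x\to\pm\infty$, we find
\[
 \{\psi_*,\psi_0\}=1,\qquad\{\psi_n,\psi_{-n}\}=\tfrac12n(n^2-w^2),
\]
and all other pairs among these fields have bracket zero.

\emph{Step 2: The Green function.}
Let $\chi=\theta(x)\psi_*$, where $\theta$ is smooth, vanishes for $x\le0$, and equals one for $x\ge1$. Then $e=Q(\chi,\cdot)$ is given by a smooth compactly supported function, and $e[\psi_0]=1$ by \eqref{eq:green}. Put $G=Q_e^{-1}$. For a smooth compactly supported source $f$, we have $e[Gf]=f[\psi_0]$. Therefore
\[
 \psi=Gf+f[\psi_0]\,\chi+f[\chi]\,\psi_0
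\]
solves $Q(\psi,\cdot)=f$. To the left of the support of $f$, write $\psi=\sum_{n\ge0}\beta_n\psi_n$.

Taking $\psi'=\psi_{-n}$ in \eqref{eq:green} gives $\beta_n=-2f[\psi_{-n}]/(n(n^2-w^2))$ for $n\ge1$. Taking $\psi'=\chi$ shows that $\{\psi,\psi_*\}=-c_1f[\psi_0]$ near $+\infty$, where $c_1=1+e[\chi]$. Taking $\psi'=\psi_*$ then gives $\beta_0=f[\psi_*]+c_1f[\psi_0]$. Hence, for $x<x'$,
\begin{equation}\label{eq:kernel}
 \begin{aligned}
 G(z,z')={}&\psi_0(z)(\psi_*+c_1\psi_0)(z')-\chi(z)\psi_0(z')-\psi_0(z)\chi(z')\\
 &-\sum_{n\ge1}\frac{2\psi_n(z)\psi_{-n}(z')}{n(n^2-w^2)} .
 \end{aligned}
\end{equation}

\emph{Step 3: Variation of the determinant.}
Let $\delta$ be a variation tangent to $\cP_\alpha$, and keep $e$ fixed. Then
\[
 \delta\log|\cD_e|=-\tr\big((G-1)\,\delta\mathsf V\big)-\int\vartheta\dd(\delta V).
\]
We claim that
\begin{equation}\label{eq:split}
 \tr\big((G-1)\,\delta\mathsf V\big)=\lim_{\varepsilon\downarrow0}\int(G-G_0)(z-\varepsilon,z)\,\delta V(\mathrm dz).
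\end{equation}
Let $\mathsf P$ be mollification after even reflection across the sides. The form
\[
 (f,f')\longmapsto\int\mathsf Pf(z-\varepsilon)\,\mathsf Pf'(z)\,\delta V(\mathrm dz)
\]
is an integral of forms of rank one. Its trace pairing with $G-1$ is therefore the mollified version of the integral in \eqref{eq:split}. For fixed $\varepsilon$, the mollifier can be removed by \eqref{eq:kernel} and dominated convergence. These forms are bounded in Hilbert--Schmidt norm, and they converge weakly to $\delta\mathsf V$ when we remove $\mathsf P$ and then let $\varepsilon\downarrow0$. Since $G-1$ is Hilbert--Schmidt, \eqref{eq:split} follows.

The explicit formula for $G_0$ gives
\[
 \int G_0(z-\varepsilon,z)\,\delta V(\mathrm dz)
 =\delta\big(V(\cS)+2V(\partial\cS)\big)\log\frac1\varepsilon+\int\vartheta\dd(\delta V)+o(1).
\]
By \eqref{eq:GB}, $V(\cS)+2V(\partial\cS)=2w$, so the divergent term vanishes. Thus
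\[
 \delta\log|\cD_e|=-\lim_{\varepsilon\downarrow0}\int G(z-\varepsilon,z)\,\delta V(\mathrm dz).
\]

Differentiating the Jacobi equation gives $Q(\delta\psi_n,\cdot)=\psi_n\,\delta V$. The function $\delta\psi_n$ and its gradient are $O_n(e^{nx-w|x|})$. Green's identity \eqref{eq:green} therefore gives, for $n\ge0$,
\[
 \int\psi_n\psi_{-n}\dd(\delta V)=0,\qquad
 \int\psi_0\psi_*\dd(\delta V)=0,\qquad
 \int\psi_0\chi\dd(\delta V)=e[\delta\psi_0].
\]
Uniformly in $n\ge1$, we have $\psi_n(z-\varepsilon)=e^{-n\varepsilon}(\psi_n(z)+O(\varepsilon e^{nx}))$ and $|\psi_{-n}|\le Cne^{-nx}$. So the series in \eqref{eq:kernel} contributes only $O(\varepsilon)\sum n^{-2}$. We conclude that
\[
 \delta\log|\cD_e|=2e[\delta\psi_0]=\delta\log e[\psi_0]^2 .
\]
Since $dm[\psi_0]=-1$ throughout $\cP_\alpha$, \eqref{eq:gauge} gives $\delta\cD_{dm}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
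For $w\ne1$, Lemma~\ref{lem:reduction} and Proposition~\ref{prop:constant} show that $\cZ^2\cJ/p$ is constant on $\cP_\alpha$. This extends to $w=1$, since $\cZ$ and $\cJ$ are continuous in $(w,p,q_1,q_2)$. Now combine Lemma~\ref{lem:density}, Propositions~\ref{prop:global} and~\ref{prop:laplace}, and \eqref{eq:action}, recalling that $b^{-2}=4\gamma^{-2}$.
\end{proof}

\section{From the local asymptotics to the LDP}\label{sec:ldp}

\subsection{Subcritical weights}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, and of Theorem~\ref{thm:ldp}(i), (ii) below the critical weights]
Let $W<4$ and fix $\ell,r$. By Lemma~\ref{lem:coercive} and \eqref{eq:action}, $\Sigma_W\to\infty$ as $a\to0$ or $a\to\infty$. By \eqref{eq:GB}, $\partial_a\Sigma_W=K/\pi$. Lemma~\ref{lem:jacobian} shows that every critical point is a nondegenerate local minimum. There is therefore exactly one, $a_*$, and it is the area of the flat bigon.

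By Proposition~\ref{prop:global}, the integral of $\widetilde J$ over $\{|\log a|>N\}$ is at most $\exp\{(C-cN)/b^2\}$. This gives finite mass and exponential tightness in $(0,\infty)$. On compact sets, Theorem~\ref{thm:local} applies. Laplace's method at $a_*$ then gives the normalizing constant, and hence the formula for $f_\gamma$. The LDP follows by integrating this formula. The tail asymptotics follow from Laplace's method at an endpoint where $I'\ne0$. The Gaussian limit follows from Scheff\'e's lemma.

Now let $W<2$ and $\ell=1$, so that $\Lambda=0$. Lemma~\ref{lem:coercive} and Proposition~\ref{prop:global} then control both $a$ and $r$. For fixed $a$, the function $r\mapsto\Sigma_W(a,1,r)$ has a minimum, and its derivative is $2k_2/\pi$.

A bigon with $k_2=0$ has $g=q\cos(t-\alpha)$. It extends by reflection to a bigon of angle $2\alpha<2\pi$, with the same curvature $K$ and with data $(2a,1,1)$. By Proposition~\ref{prop:diffeo} at angle $2\alpha$, the critical point in $r$ is unique. It is also nondegenerate. Otherwise the variation $\partial_r$ would preserve $k_2=0$ to first order, and its reflection would contradict Lemma~\ref{lem:jacobian}.

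Laplace's method in $r$ now gives, locally uniformly in $a$,
\[
 \int_0^\infty J_\gamma(a,1,r)\dd r
 =c'_{\gamma,W}(1+o(1))\,B(a)\exp\{-\gamma^{-2}\min_r\Sigma_W(a,1,r)\}.
\]
The derivative of $\min_r\Sigma_W(a,1,r)$ is $K/\pi$. By reflection, this is also the derivative of $\frac12I_{2W}^{1,1}(2a)$. The two functions differ by a constant, and the argument for two fixed lengths applies again.
\end{proof}

\subsection{Critical and supercritical weights}

\begin{proof}[Proof of the remaining parts of Theorem~\ref{thm:ldp}]
By Stirling's formula, the variable $Y$ in (G3) satisfies an LDP on $(0,\infty)$ with good rate $\Phi(\cdot,1)$.

Let $W=2$ and $L=1$. By (G3), $A=P^2Y$, where $P=1+R$ is independent of $Y$ and $\PP(P>t)=t^{-4/\gamma^2}$ for $t\ge1$. The contraction principle gives an LDP with good rate
\[
 \min_{P\ge1}\{4\log P+\Phi(a/P^2,1)\}=\min_{P\ge1}\Phi(a,P).
\]
The minimum is attained at $P^2=\max(1,2\pi a)$, which gives \eqref{eq:I2}.

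Let $W=4$. By (G2) and (G3),
\[
 A=(\ell+Z)^2Y_1+(r+Z)^2Y_2 ,
\]
where the three variables are independent, $Y_1,Y_2$ are copies of $Y$, and $Z\ge0$ has density proportional to $((\ell+z)(r+z))^{-1-4/\gamma^2}$. The contraction principle gives the good rate $I_4^{\ell,r}$. If $a_1+a_2=2a$, then
\[
 \Phi(a_1,P)+\Phi(a_2,P)=2\Phi\big(a,Pa/\sqrt{a_1a_2}\big).
\]
Since $a\ge\sqrt{a_1a_2}$, this shows that $I_4^{1,1}(2a)=2I_2(a)$, as claimed in (ii).

For (iii), let $W'>\gamma^2/2$. The measure $\cM(W')$ gives infinite mass to $\{L<1,\,R<1\}$, because the law of the additive constant in its definition \cite{AHS1} has infinite mass near $-\infty$. If $W>2$ and $\gamma$ is small, (G2) and (G3) give
\[
 \cM(W)[L\in U]=C_\gamma\int_U\cM(W-2)\big[(\ell+L)^{-1-4/\gamma^2}\big]\dd\ell=\infty .
\]
If $W>4$, weld a weight-two disk to each side of a weight-$(W-4)$ disk. Then
\[
 \cM(W)[(L,R)\in U]
 =C_\gamma\iint_U\cM(W-4)\big[((\ell+L)(r+R))^{-1-4/\gamma^2}\big]\dd\ell\dd r=\infty .
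 \qedhere
\]
\end{proof}

\subsection{The elementary case \texorpdfstring{$W=1$}{W=1}}

Here $\alpha=\pi/2$, and $k_2=0$ means $g=q\sin t$. Then $\ell=\pi/p$, and \eqref{eq:GB} gives $a=\pi/(p(p+q))$. At $\ell=1$ we get $K=2\pi/a-1/a^2$. Moreover,
\[
 \cJ\,\partial_rk_2=\Big|\det\frac{\partial(a,\ell)}{\partial(p,q)}\Big|=\frac{a^2}p,
\]
so $B(a)=1/a$. Thus $a_*=1/(2\pi)$ and $I_1''(a_*)=8\pi^2$. Given $L=1$, Theorem~\ref{thm:sharp} becomes
\[
 f_\gamma(a)=\frac{1+o(1)}{\sqrt\pi\,\gamma\,a}
 \exp\left\{-\frac1{\gamma^2}\Big(2\log(2\pi a)-2+\frac1{\pi a}\Big)\right\}.
\]
The exponent agrees with the rate computed in \cite{FT1}.

\end{document}
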